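# A short proof of the three-space theorem for weak\*-sequential dual balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Cervantes proved that if $B_{X^*}$ is weak\*-sequentially compact, then its sequential order is at most that of $B_{Y^*}$ plus that of $B_{(X/Y)^*}$. We prove this theorem, with the same ordinal bound, by applying the definition of sequential order twice in a convenient form. The proof uses one neighbourhood and one extraction of a subsequence. It needs no identities for iterated sequential closures.

## 1. The theorem

Topological spaces are Hausdorff, and dual spaces carry the weak\* topology. For a subset $F$ of a space $T$, let $S(F)$ be the set of limits of sequences in $F$. Put

$$S_0(F)=F,\qquad S_{\alpha+1}(F)=S(S_\alpha(F)),\qquad S_\lambda(F)=\bigcup_{\alpha<\lambda}S_\alpha(F)\quad(\lambda\text{ a limit ordinal}).$$

These sets increase, lie in $\overline F$, and are constant from $\omega_1$ on. We write $\operatorname{so}(T)\le\gamma$ if $S_\gamma(F)=\overline F$ for every $F\subset T$. This means that $T$ is sequential, with sequential order at most $\gamma$.

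**Theorem** (Martínez-Cervantes [3, Theorem 1]). *Let $X$ be a Banach space whose dual ball is weak\*-sequentially compact, and let $Y$ be a closed subspace. If $\operatorname{so}(B_{Y^*})\le\gamma_1$ and $\operatorname{so}(B_{(X/Y)^*})\le\gamma_2$, then*

$$\operatorname{so}(B_{X^*})\le\gamma_1+\gamma_2 .$$

**Previous work.** In [3] the theorem is used to show that the dual ball of the Johnson–Lindenstrauss space $JL_2$ has sequential order exactly $2$. This answers a question of Plichko and shows that the bound is attained for $\gamma_1=\gamma_2=1$. See [1] for later work on these spaces.

Under the Proper Forcing Axiom, Martínez-Cervantes and Poveda [4] showed that having a weak\*-sequential dual ball is equivalent to Corson's property (C), which is a three-space property. That route needs the extra axiom and does not give the bound $\gamma_1+\gamma_2$. The proof in [3] is the only proof of the full theorem that I know.

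**What is new.** The contribution is a simpler proof. We replace iterated closures by arbitrary families of sets satisfying one inclusion, which we call ladders. That inclusion is checked one sequence at a time. As a result, the proof needs neither the transfinite lifting lemma of [3], nor the composition law for iterated closures, nor a net of auxiliary functionals. Section 3 compares the two proofs.

## 2. The proof

Call an ordinal-indexed family $(A_\alpha)$ of subsets of $T$ a *ladder* if

$$S(A_\alpha)\subset A_\beta\quad\text{whenever }\alpha<\beta .$$

The family $(S_\alpha(F))$ is a ladder, and it is the smallest one starting at $F$. Indeed, for $\beta>0$, each point of $S_\beta(F)$ is the limit of a sequence in some $S_\alpha(F)$ with $\alpha<\beta$. So, by induction, $S_\beta(A_0)\subset A_\beta$ for every ladder. Hence:

$$\text{if }\operatorname{so}(T)\le\gamma,\text{ then }\ \overline{A_0}\subset A_\gamma\ \text{ for every ladder }(A_\alpha)\text{ in }T. \tag{$*$}$$

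**Proof of the Theorem.** Let $R:X^*\to Y^*$ be the restriction map. As usual, identify $(X/Y)^*$ with $Y^\perp=\ker R$. Let $F\subset B_{X^*}$, write $F_\alpha=S_\alpha(F)$, and take $x\in B_{X^*}\setminus F_{\gamma_1+\gamma_2}$. We must show that $x\notin\overline F$.

*Step 1.* The sets

$$Y^\perp\cap\tfrac12\,(F_{\gamma_1+\alpha}-x)$$

form a ladder in $B_{Y^\perp}$, because $(F_\alpha)$ is a ladder and $u\mapsto x+2u$ is continuous. Its term of index $\gamma_2$ omits $0$. By $(*)$, the closure of its initial term also omits $0$. So $x$ has a closed neighbourhood $V$ disjoint from $F_{\gamma_1}\cap(x+Y^\perp)$. In other words,

$$Rx\notin R(F_{\gamma_1}\cap V).$$

*Step 2.* The sets

$$R(F_\alpha\cap V)$$

form a ladder in $B_{Y^*}$. Indeed, if $z_n\in F_\alpha\cap V$ and $Rz_n\to y$, then by sequential compactness a subsequence of $(z_n)$ converges to some $z\in F_{\alpha+1}\cap V$, and $Rz=y$. By Step 1, the term of index $\gamma_1$ omits $Rx$. By $(*)$,

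$$Rx\notin\overline{R(F\cap V)}.$$

Since $R$ is continuous, $x\notin\overline{F\cap V}$. Since $V$ is a neighbourhood of $x$, it follows that $x\notin\overline F$. ∎

## 3. Comparison with the original proof

The proof in [3] is already short, and its geometric idea is retained here: localize to a closed neighbourhood, lift a convergent sequence through $R$, and use the quotient inside a fibre of $R$. The saving is in the machinery needed to carry that idea through transfinitely many steps. The original proof uses the following four ingredients.

1. **A lifting lemma.** The identity $f(S_\alpha(F))=S_\alpha(f(F))$, for continuous maps on sequentially compact spaces, is proved by a separate transfinite induction [3, Lemma 3]. This is about half of the original argument.
2. **A composition law.** The identity $S_{\gamma_2}(S_{\gamma_1}(F))=S_{\gamma_1+\gamma_2}(F)$ is another transfinite induction, left to the reader.
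3. **Further properties of $S_\alpha$.** Monotonicity in the set and invariance under homeomorphisms are used implicitly, the latter in a preliminary reduction to the point $0$.
4. **A net.** For every finite $A\subset X$ and every $\varepsilon>0$, a functional $x^*_{A,\varepsilon}\in Y^\perp$ is selected from an iterated closure of a subset $F_{A,\varepsilon}$ of $F$. One then checks that $0$ is in the closure of these functionals.

Items 1–3 are all replaced by $(*)$. Its one-line induction only unfolds the definition of $S_\alpha$, and it involves no map and no compactness. After $(*)$ there is no induction, and $F$ is the only set whose iterated closures are formed.

Item 4 disappears because we use the quotient first. This produces the single neighbourhood $V$ on which the hypothesis on $Y$ is needed.

No new ingredient is added in exchange. The only Banach space facts used are the weak\* continuity of $R$, the regularity of the weak\* topology, the closedness of dual balls, and the identification $(X/Y)^*=Y^\perp$.

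## 4. Two variants with the same proof

Neither variant is needed for the Theorem. The first shows that linearity plays no essential role.

**Proposition 1.** *Let $K$ be a regular space and $f:K\to L$ a continuous map. Suppose that every sequence in $K$ whose image converges has a convergent subsequence. If $\operatorname{so}(L)\le\gamma_1$ and $\operatorname{so}(f^{-1}(y))\le\gamma_2$ for all $y\in L$, then $\operatorname{so}(K)\le\gamma_1+\gamma_2$.*

*Proof.* Let $F\subset K$, $F_\alpha=S_\alpha(F)$, $x\in K\setminus F_{\gamma_1+\gamma_2}$ and $P=f^{-1}(f(x))$. Apply $(*)$ to the ladder $(F_{\gamma_1+\alpha}\cap P)$ in $P$. By regularity, $x$ has a closed neighbourhood $V$ in $K$ that misses $F_{\gamma_1}\cap P$.

As in Step 2, $(f(F_\alpha\cap V))$ is a ladder in $L$, and its term of index $\gamma_1$ omits $f(x)$. By $(*)$, $f(x)\notin\overline{f(F\cap V)}$. Hence $x\notin\overline F$. ∎

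For the projection $L\times C\to L$, with both factors regular and sequential and $C$ sequentially compact, this gives $\operatorname{so}(L\times C)\le\operatorname{so}(L)+\operatorname{so}(C)$. Product estimates of this kind are due to Nogura and Shibakov [5]; see also [6]. Separating first in the fibre and then in the base is a standard pattern for closed maps; see [2] for background.

The second variant is the convex version of the theorem. A Banach space has *property $\mathcal E(\gamma)$* if $S_\gamma(C)=\overline C$ for every convex subset $C$ of its dual ball.

**Proposition 2** ([3, Theorem 4]). *Suppose that every bounded sequence in $X^*$ has a weak\*-convergent convex block subsequence. If $Y$ has $\mathcal E(\gamma_1)$ and $X/Y$ has $\mathcal E(\gamma_2)$, then $X$ has $\mathcal E(\gamma_1+\gamma_2)$.*

*Proof.* Under $\mathcal E(\gamma)$, the conclusion of $(*)$ holds for ladders whose initial term is convex. Repeat the proof of the Theorem with $F$ convex, choosing $V$ convex. Each $F_\alpha$ is convex, since $S$ and increasing unions preserve convexity. So both families have convex initial terms.

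In Step 2, replace the subsequence by a convergent convex block subsequence of $(z_n)$. It stays in the convex set $F_\alpha\cap V$, and its image under $R$ still converges to $y$. The rest is unchanged. ∎
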